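\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
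\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\title{\bf Eigenmatrices of random quantum expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hastings' random quantum expander, the channel built from $k$ independent $N\times N$ Haar unitaries and their inverses. For every fixed $k\ge2$, we prove that all bulk eigenmatrices obey the semicircle law and have the Page entanglement entropy $\log N-\frac12+o(1)$. Jointly with the unitaries, they converge to the free analogue of the Gaussian wave on the regular tree, with variance one. We identify the limit through a sharp bound on Fisher information, obtained by integration by parts on the unitary group. The variance is determined by a delocalization estimate that holds uniformly over all subspaces.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$, and put $d=2k$ and $q=d-1$. Let $\F$ be the free group on $k$ generators, with identity $e$ and word length $|w|$, and let $S$ consist of the generators and their inverses.

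\begin{definition}[Random quantum expander]
Let $U=(U_1,\dots,U_k)$ be independent Haar unitaries of size $N$, and let $w\mapsto U_w$ be the representation of $\F$ that they define. The \emph{random quantum expander} is the operator on $M_N(\C)$ given by
\[
T=\sum_{g\in S}T_g,\qquad T_wX=U_wXU_w^*.
\]
\end{definition}

The channel $T/d$ is the quantum counterpart of the walk on a random $d$-regular graph, which is recovered by taking permutation matrices $U_i$ and diagonal $X$. Hastings \cite{Has} proved that the norm of $T$ on traceless matrices tends to $2\sqrt q$. By asymptotic freeness \cite{Vo}, the eigenvalue distribution of $T$ tends to the Kesten--McKay law. Gaps and eigenvalue distributions are now known for many other random channels \cite{Pi,BC,LY,LSY}, and the entropy of the fixed state was estimated in \cite{GJN}.

The eigenvectors of $T$ are matrices, and can be chosen Hermitian. As the model is invariant under conjugation, the quantities of interest are the spectrum of an eigenmatrix and its joint moments with $U$. Berry's random wave principle \cite{Be} predicts that an eigenmatrix behaves like a GUE matrix filtered at the corresponding energy. It should then have a semicircular spectrum and the entanglement entropy of a random state \cite{Pa}. Predictions of this type have been tested numerically for Lindblad operators, with mixed outcomes \cite{ARHS,CB,HFY}. We know of no earlier limit theorem for the spectrum of a non-trivial eigenmatrix of $T$. Here we prove the prediction throughout the bulk, for every $k\ge2$.

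Let $\tau=N^{-1}\Tr$ and $\|X\|_p=\tau(|X|^p)^{1/p}$. Fix a compact interval $I\subset(-2\sqrt q,2\sqrt q)$. We call $(X,\lambda)$ an \emph{$\eps$-eigenpair} if
\[
X=X^*,\qquad\|X\|_2=1,\qquad\lambda\in I,\qquad\|TX-\lambda X\|_2\le\eps.
\]
We write $X^{[\Lambda]}$ for $X$ with its eigenvalues clipped to $[-\Lambda,\Lambda]$. Let $\varphi_\lambda$ be the radial function on $\F$ with $\varphi_\lambda(e)=1$ and $\sum_{g\in S}\varphi_\lambda(gw)=\lambda\varphi_\lambda(w)$.

\begin{definition}[Semicircular wave]\label{def:wave}
Let $u=(u_1,\dots,u_k)$ be free Haar unitaries in a tracial von Neumann algebra. A self-adjoint element $\psi_\lambda$ is a \emph{semicircular wave} if $(u_w\psi_\lambda u_w^*)_{w\in\F}$ is a semicircular family with covariance $\varphi_\lambda(v^{-1}w)$, and $\tau(au_w)=0$ whenever $w\ne e$ and $a$ is a polynomial in this family.
\end{definition}

These conditions determine the joint law of $(u,\psi_\lambda)$. Our main result identifies this law as the limit of all bulk eigenmatrices.

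\begin{theorem}[Convergence of bulk eigenmatrices]\label{thm:main}
Fix $\delta>0$ and a noncommutative $*$-polynomial $P$. With high probability, every $(\log N)^{-5}$-eigenpair $(X,\lambda)$ satisfies
\begin{equation}\label{eq:main}
\|X-X^{[2]}\|_2+\big|\tau P(U,X^{[2]})-\tau P(u,\psi_\lambda)\big|\le\delta.
\end{equation}
\end{theorem}

Viewed as a unit vector in $\C^N\otimes\C^N$, the matrix $X/\sqrt N$ has reduced density matrix $X^2/N$.

\begin{corollary}[Semicircle law and Page's formula]\label{cor:page}
Fix $\delta>0$. With high probability, for every $(\log N)^{-5}$-eigenpair the eigenvalue distribution of $X$ is within $\delta$ of the standard semicircle law in the $2$-Wasserstein distance, and
\[
\Big|-\Tr\Big(\frac{X^2}N\log\frac{X^2}N\Big)-\log N+\frac12\Big|\le\delta.
\]
\end{corollary}

To see that the limit has variance one, we must exclude that a few large eigenvalues carry part of the norm of $X$. This is the content of our second result. Let $s_1(X)\ge s_2(X)\ge\cdots$ be the singular values.

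\begin{theorem}[Delocalization]\label{thm:deloc}
With high probability, every $(\log N)^{-5}$-eigenpair satisfies
\[
s_r(X)\le\frac{C\sqrt{N/r}}{(1+\log(N/r))^2},\qquad1\le r\le N.
\]
\end{theorem}

A graph has a distinguished basis, whereas $X$ could concentrate on any subspace. We therefore need estimates that fail with probability $\exp(-CrN)$. Information on words of length $c\log N$, as used for graphs in \cite{BL}, does not suffice either. We reveal the unitaries on a neighbourhood of a given subspace, and use the remaining randomness to construct waves that leave this neighbourhood and do not return. They show that an eigenmatrix is small on its boundary. An inverse of $T-\lambda$ in the regular representation then carries the bound to the interior.

Without Theorem \ref{thm:deloc}, our argument still classifies all almost eigenmatrices.

\begin{theorem}[Almost eigenmatrices]\label{thm:almost}
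Fix $\delta$ and $P$ as above, and let $\eps_N\to0$. With high probability, every $\eps_N$-eigenpair satisfies
\[
\big|\tau P(U,X^{[2]})-\tau P(u,\sigma\psi_\lambda)\big|\le\delta,\qquad\text{where }\sigma=\|X^{[2]}\|_2\in[0,1].
\]
\end{theorem}

Theorem \ref{thm:almost} is the quantum analogue of a theorem of Backhausz and Szegedy \cite{BS}. We take from their work the idea of adding Gaussian noise and following an entropy. Their counting argument does not carry over, because mixed moments do not determine a pair of matrices up to approximate conjugation. Instead we freeze a noisy copy $y$ of $X$ and let $U$ perform Brownian motion. A single integration by parts bounds from below the rate at which $U$ loses information about $y$. The bound matches the Gaussian value exactly, which forces the conditional law of $y$ to be nearly Gaussian. Brownian dynamics were applied to eigenvector laws in \cite{BY}. We also use characteristics as in \cite{SW} and a Gaussian observation channel as in \cite{GSV}.

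\begin{remark}
(i) Some rate of decay of the error is needed in Theorem \ref{thm:main}. If $p$ is a polynomial concentrated near $\lambda$, then $p(T)$ maps a fixed rank-one matrix to an almost eigenmatrix of bounded rank.

(ii) We do not treat the spectral edges, and we obtain no rate of convergence in \eqref{eq:main}.
\end{remark}

\subsection*{Other related results}
For random regular graphs of fixed degree, the variance of the limiting wave was shown to be one by He, Huang and Yau \cite{HHY} at the edge, and by He, Huang and X.~Wang \cite{HHW} in the bulk. Dembo and McKenzie \cite{DM} extended \cite{BS} to graphs of finite cone type. Our proof also needs to exclude hidden symmetries of $U$. The property that we use, Lemma \ref{lem:coarse}, is a form of a conjecture of Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK}, and we include a proof.

\subsection*{Organization}
Section \ref{sec:pre} collects the tools. Theorem \ref{thm:deloc} is proved in Section \ref{sec:deloc}. Section \ref{sec:green} contains Green function estimates, which are used in Section \ref{sec:main} to prove Theorem \ref{thm:main}. The remaining statements are deduced in Section \ref{sec:rest}.

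\subsection*{Conventions}
Constants $c,C>0$ may depend on $k$, $I$ and other parameters declared fixed. With high probability means with probability tending to one. We set $\ip XY=\tau(X^*Y)$ and $n=N^2$, and write $\|\cdot\|$ for operator norms. For operators on $M_N(\C)$, $\tr$ is the trace divided by $n$. The \emph{product operator} $a\otimes b$ is $X\mapsto aXb$.

\section{Preliminaries}\label{sec:pre}

We realize $u_w$ as the left regular representation, which generates the von Neumann algebra $L\F$. For non-real $z$, let $\zeta$ be the root of $q\zeta^2-z\zeta+1=0$ with $|\zeta|<q^{-1/2}$, and let $m=(d\zeta-z)^{-1}$. Then
\begin{equation}\label{eq:tree}
\Big(\sum_{g\in S}u_g-z\Big)^{-1}=m\sum_w\zeta^{|w|}u_w
\end{equation}
in $\ell^2(\F)$, and $m$ is the Stieltjes transform of the Kesten--McKay density $\varrho$. Both $\zeta$ and $m$ extend analytically across $I$ from above. For $\re z\in I$ and $0<|\im z|\le1$,
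\begin{equation}\label{eq:zeta}
1-q|\zeta|^2\asymp|\im z|,\qquad|\im\zeta|\asymp1.
\end{equation}
At $z=\lambda+\ii0$ we put $\mu=\im m=\pi\varrho(\lambda)$, and we have $\varphi_\lambda(w)=\mu^{-1}\im(m\zeta^{|w|})=O(q^{-|w|/2})$.

Besides Hastings' theorem and asymptotic freeness, we use the following known results.

\begin{proposition}\label{prop:known}
(i) {\rm(\cite{MM})} Let $F$ be $1$-Lipschitz in the Hilbert--Schmidt metric on a product of unitary groups of sizes at least $N/2$. Under Haar measure, $\P(F\ge\E F+t)\le\exp(-cNt^2)$.

(ii) {\rm(\cite{CGV})} For $*$-polynomials $P$ of fixed degree with coefficients in $M_R(\C)$, $R\le N$, we have $\E\|P(U)\|\le(1+CN^{-1/3})\|P(u)\|$.

(iii) {\rm(\cite{Haa,Bu})} For operators $a_w$, we have $\|\sum_{|w|=\ell}a_w\otimes u_w\|\le(\ell+1)(\sum_w\|a_w\|^2)^{1/2}$.

(iv) {\rm(\cite{Ta})} The squared $2$-Wasserstein distance from a probability measure to the standard Gaussian measure is at most twice its relative entropy.
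\end{proposition}

The next lemma is an instance of the polynomial method of \cite{CGTV,MS}.

\begin{lemma}[Interpolation]\label{lem:interp}
For $N'\ge R$, consider products of traces of monomials in Haar unitaries of size $N'$, their adjoints, and fixed matrices supported on $\C^R$. Assume that each product has at most $D$ unitary factors. Let $\Phi(N')$ be the expectation of a linear combination of such products, with coefficients that are polynomials of degree at most four in $1/N'$. If $|\Phi(N')|\le B$ for all $N'\ge R$, then
\[
|\Phi(N)-\Phi(\infty)|\le CBD^8R/N.
\]
If $R=1$ and $\Phi$ is an even rational function for large $N'$, the bound improves to $CBD^{16}/N^2$.
\end{lemma}

\begin{proof}
By the Weingarten formula \cite{CS} and boundedness, for $N'\ge\max(R,D)$ we have
\[
\Phi(N')=p(1/N')\prod_{j<D}(1-j^2/N'^2)^{-D},
\]
where $p$ is a polynomial of degree at most $D'=CD^2$. Let $n_0=\max(R,4D'^2)$. The claims are trivial for $N<n_0$. We have $|p|\le B$ at the points $1/N'$ of $[0,1/n_0]$, whose spacing is at most $n_0^{-2}$. On this interval, Markov's inequality gives $\sup|p'|\le2D'^2n_0\sup|p|$, and hence $\sup|p|\le2B$. The first claim follows. For the second, use $p'(0)=0$ and apply Markov's inequality twice.
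\end{proof}

\section{Proof of Theorem \ref{thm:deloc}}\label{sec:deloc}

In this section $|\cdot|_p$ is the unnormalized Schatten norm, and $x=X/\sqrt N$, so that $|x|_2=1$. Let $\mathcal K=\ell^2(\F)\otimes\ell^2$, with $u_w$ acting on the first factor, and put $\cT y=\sum_gu_gyu_g^*$. We first state three lemmas.

\begin{lemma}\label{lem:inverse}
Let $\lambda\in I$ and let $V$ be a finite-rank operator on $\mathcal K$. There are operators $y_l$ such that $(\cT-\lambda)\sum_{l\ge1}y_l=V$ and
\[
\|y_l\|\le Cq^{-l/2}\|V\|,\qquad|y_l|_2\le C|V|_2,\qquad\rank y_l\le d^{l+2}\rank V.
\]
\end{lemma}

\begin{lemma}\label{lem:embed}
With high probability, every subspace $E\subset\C^N$, with dimension $R$ and projection $P$, admits an isometry $\Omega:E\to\mathcal K$ such that $|\Omega^*u_g\Omega-PU_gP|_1\le CR(R/N)^{1/8}$ for all $g\in S$.
\end{lemma}

Put $\cL(r)=1+\log(N/r)$. Given $r$ with $\rho=r/N\le\rho_0$, where $\rho_0$ is a small constant, set
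\[
\cL=\cL(r),\qquad L=\lceil\sqrt{\cL}\,\rceil,\qquad\eta=\cL^{-5},\qquad|W|_*=\eta^{-1}r^{1/4}|W|_4+\eta^{1/2}|W|_2.
\]
Factors $\exp(O(L))$ are smaller than any fixed power of $1/\rho$ once $\rho_0$ is small.

For a subspace $E_0$ of dimension $r$, let $E_j$ be the span of $U_wE_0$ over $|w|\le j$, with projection $P_j$. Thus $\dim E_j\le3q^jr$. For given $j\ge1$, let $D_g$ project onto the span of the $U_wE_0$ with $|w|,|gw|\le j$, and let $F_g=P_j-D_g$. Then
\begin{equation}\label{eq:shell}
P_{j-1}\le D_g\le P_j,\qquad U_gD_gU_g^*=D_{g^{-1}}.
\end{equation}
Let $\mathcal H$ be the event that $T$ has norm at most $(d+2\sqrt q)/2$ on traceless matrices. It holds with high probability.

\begin{lemma}\label{lem:boundary}
Fix $C_0$, and let $E_0$ be deterministic. On $\mathcal H$, outside an event of probability $\exp(-C_0rN)$, we have
\[
|\Tr xW|+|\Tr(xT_gW)|\le C|W|_*
\]
for all $(\log N)^{-5}$-eigenpairs, $1\le j\le L$, $g\in S$ and $W=F_gWP_j$.
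\end{lemma}

We deduce the theorem now, and prove the lemmas in Sections \ref{sec:two} and \ref{sec:boundary}.

\subsection{Deduction of the theorem}
Let $K(r)=\sum_{i\le r}s_i(x)$, and choose $r$ to maximize $\cL(r)^2r^{-1/2}K(r)$. It suffices to bound this maximum by a constant. This is trivial if $r>\rho_0N$, so assume the contrary, and put $\alpha=r^{-1/2}K(r)$. By maximality,
\begin{equation}\label{eq:weak}
s_i(x)\le4\alpha i^{-1/2}\qquad(i\le r\rho^{-1/2}).
\end{equation}
Projections of rank $r$ have a $\frac1{10}$-net in operator norm with $\exp(CrN)$ elements. Taking $C_0$ large, we may assume that Lemma \ref{lem:boundary} holds for all these elements and all $r$. Since $|xP|_1\le K(r)$ for every projection of rank $r$, approximating the top spectral projection of $|x|$ gives $P_0$ in the net with $|P_0xP_0|_1\ge K(r)/2$. Choose $V=P_0VP_0$ with $\|V\|\le1$ and $\Tr xV\ge\alpha\sqrt r/2$.

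Apply Lemma \ref{lem:embed} to $E_{L+1}$ and Lemma \ref{lem:inverse} to $\Omega V\Omega^*$, and put $y=\sum_l\Omega^*y_l\Omega$. Using the operator norm for $l>L$, we get $|y|_2\le CL\sqrt r$, and likewise for any partial sum. Since $U_gE_L\subset E_{L+1}$,
\[
|(u_g\Omega-\Omega U_g)P_L|_2^2\le2|\Omega^*u_g\Omega-P_{L+1}U_gP_{L+1}|_1\le\rho^{1/10}r.
\]
Hence, for $1\le j\le L$,
\[
\Tr xV=\Tr\big(y\,(T-\lambda)(P_jxP_j)\big)+O(\cL^{-2}\sqrt r).
\]
Define $\Delta_gA=P_jAP_j-D_gAD_g=F_gAP_j+D_gAF_g$. By \eqref{eq:shell},
\[
(T-\lambda)(P_jxP_j)=P_j\big((T-\lambda)x\big)P_j+\sum_g(T_g\Delta_g-\Delta_gT_{g^{-1}})x.
\]
The first term has Hilbert--Schmidt norm $O(\eta)$. Therefore
\begin{equation}\label{eq:green}
\Tr xV=\Tr(x\,B_jy)+O(\cL^{-2}\sqrt r),\qquad B_j=\sum_g(\Delta_gT_{g^{-1}}-T_g\Delta_g).
\end{equation}

Split $y=y'+y''$, where $y'$ contains the terms $l\le l_0=\lceil28\log_q\cL\rceil$. Since $|y_l|_4\le Cq^{-l/4}r^{1/4}$, we have $|y''|_*\le C\cL^{-2}\sqrt r$. Lemma \ref{lem:boundary} and its adjoint give
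\[
|\Tr(xB_jy'')|\le C\cL^{-2}\sqrt r.
\]
To treat $y'$, we average over $j$ and set $Z=L^{-1}\sum_{j=1}^LB_jy'$. By \eqref{eq:shell}, for fixed $g$ the maps $\Delta_g$ belonging to different $j$ are mutually orthogonal projections. Thus $|Z|_2\le Cl_0\sqrt r/L$. Also $\|Z\|\le C$ and $\rank Z\le\cL^Cr$. Using \eqref{eq:weak} and splitting the sum at $i=r/L$, we find
\[
|\Tr xZ|\le\sum_is_i(x)s_i(Z)\le C\alpha\sqrt r\Big(\frac1{\sqrt L}+\frac{l_0\sqrt{\log\cL}}L\Big)\le\frac{\alpha\sqrt r}4.
\]
The average of \eqref{eq:green} now yields $\alpha\le C\cL^{-2}$, as required.

\subsection{Proofs of Lemmas \ref{lem:inverse} and \ref{lem:embed}}\label{sec:two}

\begin{proof}[Proof of Lemma \ref{lem:inverse}]
Fix an infinite reduced word $w_\infty$, and let $Q_g$ be the coordinate projection onto those $v\in\F$ for which $vw_\infty$ begins with $g$. Then $\sum_gQ_g=1$ and $u_g(1-Q_{g^{-1}})u_g^*=Q_g$. Put $\mathcal Ay=\sum_gQ_gu_gyu_g^*Q_g$. We have $\|\mathcal Ay\|\le\|y\|$ and
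\[
\mathcal A^*\mathcal Ay=(d-2)y+\sum_gQ_gyQ_g.
\]
In particular $|\mathcal Ay|_2\le\sqrt q|y|_2$, and $V'=(\mathcal A^*\mathcal A)^{-1}V$ is a combination of $V$ and its block diagonal part. On block diagonal operators, $\mathcal A^*\mathcal A=q$ and $\cT=\mathcal A+\mathcal A^*$. Take $y_l=c_l\mathcal A^lV'$, where $c_0=0$, $c_1=1$ and $qc_{l+1}=\lambda c_l-c_{l-1}$. Then $|c_l|\le Cq^{-l/2}$, and all terms of $(\cT-\lambda)\sum_ly_l$ cancel except $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
Let $\delta=(R/N)^{1/4}$. For contractions $a=(a_w)_{|w|\le1}$ in $M_R(\C)$, set
\[
F_a(U)=\max_J\frac1R\re\sum_w\Tr(a_wJ^*U_wJ),
\]
where $J:\C^R\to\C^N$ ranges over isometries. Let $h_a$ be the top of the spectrum of $\re\sum_wa_w^{\mathsf T}\otimes u_w$. Proposition \ref{prop:known}(ii), applied after adding a multiple of the identity, gives $\E F_a\le h_a+C\delta$. The function $F_a$ is $CR^{-1/2}$-Lipschitz, so $F_a\le h_a+C\delta$ except with probability $\exp(-C_1\delta^2RN)$, where $C_1$ is as large as we wish. A $\delta$-net of tuples $a$ has $\exp(CR^2\log(3/\delta))$ elements, and $\delta^2RN=R^2\delta^{-2}\ge\sqrt N$. Thus with high probability the bound holds for all $a$ and $R$.

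The tuples $(\Omega^*u_w\Omega)_{|w|\le1}$, with $\Omega:\C^R\to\mathcal K$ and $|\Omega|_2^2=R$, form a convex set with support function $Rh_a$. By duality, for every $J$ there is such an $\Omega$ with $\sum_w|\Omega^*u_w\Omega-J^*U_wJ|_1\le C\delta R$. The term $w=e$ and polar decomposition give an isometry $\Omega'$ with $|\Omega-\Omega'|_2^2\le C\delta R$. Replacing $\Omega$ by $\Omega'$ costs $C\sqrt\delta R$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:boundary}}\label{sec:boundary}
Fix $j$ and $g$, and write $E=E_j$, $P=P_j$ and $R=\dim E$.

\paragraph{Step 1: conditioning.}
Reveal the restrictions $U_w|_{E_0}$, $|w|\le j$, one letter at a time (compare \cite{Au}). This determines the partial isometries $C_h=U_hD_h$. Conditionally, $U_1,\dots,U_k$ are independent and uniform among their unitary extensions. Write $C_w$ for the product along a reduced word, with $C_e=P$. We claim that on $\mathcal H$ there is a constant $\theta<1$ with
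\begin{equation}\label{eq:escape}
q^{-M}\sum_{|w|=M}|WC_w^*|_2^2\le C\theta^M\sqrt R\,|W|_4^2\qquad(M\ge1).
\end{equation}

To see this, consider tuples $(A_h)_{h\in S}$ with the Hilbert--Schmidt norm, and define
\[
(\mathcal BA)_h=q^{-1}\sum_{h'\ne h^{-1}}T_{h'}A_{h'},\qquad(\mathcal DA)_h=D_hA_hD_h.
\]
Then $\mathcal B=(\Pi-q^{-1}(1-\Pi))\mathcal R$, where $\Pi$ projects onto constant tuples, $\mathcal R$ is unitary, and $\Pi\mathcal R\Pi=T/d$ on the range of $\Pi$. Hence $\mathcal B$ is a contraction, and $\|\mathcal B^2\|\le1-c$ on traceless tuples. Tuples supported on $E$ are traceless up to a relative error $\sqrt{R/N}$, so $\|\mathcal B^2\mathcal D\|\le1-c/2$. An orthogonal projection that nearly preserves the norm of a vector nearly fixes it. Therefore $\|(\mathcal{BD})^2\|\le\theta^2<1$. Applying $(\mathcal{BD})^M$ to the constant tuple $W^*W$ and taking traces proves \eqref{eq:escape}.

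The bound \eqref{eq:escape} involves only revealed data, and we condition on data satisfying it. Choose $M=O(L)$ so that $\theta^M\sqrt R\le\sqrt r$.

Let $U'$ be an independent Haar tuple, and put
\begin{equation}\label{eq:hat}
\widehat U_h=U'_h-U'_hD_h-D_{h^{-1}}U'_h+C_h+U'_hC_h^*U'_h.
\end{equation}
For a generator $h$, write $U'_h$ in blocks $a_{11},a_{12},a_{21},a_{22}$ with respect to $D_h$ in the domain and $D_{h^{-1}}$ in the range. The matrix
\[
U_h^\circ=C_h\oplus\big(a_{22}+a_{21}(C_h-a_{11})^{-1}a_{12}\big)
\]
is unitary (see \cite{Ne}). Its second summand is equivariant under left multiplication, so $U^\circ$ has the conditional law of $U$. With probability at least $0.9$, all the blocks $a_{11}$ have norm at most $C\sqrt{R/N}$. Comparing blocks then gives
\begin{equation}\label{eq:close}
\|U_h^\circ-\widehat U_h\|\le C\sqrt{R/N}.
\end{equation}

\paragraph{Step 2: the outgoing wave in infinite dimension.}
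Fix $W=F_gWP$, and $z$ with $\re z\in I$ and $|\im z|=\eta$. Identify $E$ with $\delta_e\otimes E\subset\ell^2(\F)\otimes E$. Formula \eqref{eq:hat} with $u_h$ in place of $U'_h$ defines unitaries $\hat u_h$, and hence operators $\widehat\cT_w$ and $\widehat\cT$. By induction on the reduced word $w$,
\begin{equation}\label{eq:exit}
\hat u_wP=C_w+\sum_{w=w'hw''}u_{w'h}F_hC_{w''}.
\end{equation}
In particular $\hat u_wW=u_wW$ if $w$ ends in $g$, and these operators have orthogonal ranges. By \eqref{eq:zeta}, the following sum converges in Hilbert--Schmidt norm, and the equation for $\zeta$ gives
\begin{equation}\label{eq:dipole}
Y:=\sum_{w\text{ ending in }g}\zeta^{|w|-1}\widehat\cT_wW=(\widehat\cT-z)^{-1}(W-\zeta^{-1}\widehat\cT_gW).
\end{equation}
Expand the right factors in $Y$ by \eqref{eq:exit}. Let $Y^\flat$ retain only the terms $C_w$ with $|w|<M$ and the summands with $|w''|<M$. For $w=w_1w_2$ with $|w_2|=M$, this removes $\hat u_{w_1}C_{w_2}$ from $\hat u_wP$. Orthogonality of ranges and \eqref{eq:escape} give $|Y-Y^\flat|_2^2\le C\eta^{-1}\sqrt r|W|_4^2$. For the same reason,
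\[
Y^{\flat*}Y^\flat=\sum_w|\zeta|^{2|w|-2}b_wW^*Wb_w^*,\qquad\|b_w\|\le2,
\]
so $|Y^\flat|_p\le C\eta^{-1/2}|W|_p$ for $p=2,4$. Altogether,
\begin{equation}\label{eq:three}
|(\widehat\cT-z)Y^\flat-W+\zeta^{-1}\widehat\cT_gW|_2+\eta|Y^\flat|_2+r^{1/4}|Y^\flat|_4\le C|W|_*.
\end{equation}

\paragraph{Step 3: transfer to dimension $N$.}
Sum over $w'$ in \eqref{eq:exit}, using the identity \eqref{eq:dipole} for $\cT$. This writes $Y^\flat$ as a combination, with bounded coefficients, of at most $C^M$ terms $f(\cT)(u_vAu_{v'})$. Here $|v|,|v'|\le M$, $A=PAP$, $|A|_p\le|W|_p$, and $f(t)$ is $1$ or $(t-z)^{-1}$. Orthogonality of ranges shows that such a term has $p$-norm at most $\|f\|_\infty|A|_p$ for $p=2,4$. We may therefore replace $f$ by a polynomial of degree at most $\cL^7$ that approximates it within $\rho$ on $[-d,d]$, and keep \eqref{eq:three}. Define $Y'$ by then substituting $U'$ for $u$ and $A^\circ=A-\tau(A)$ for $A$.

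We claim that in every dimension $N'\ge R$,
\begin{equation}\label{eq:apriori}
\E|f(T')(U'_vA^\circ U'_{v'})|_4^4\le C\|f\|_\infty^4|A|_4^4,
\end{equation}
where $T'$ is built from $U'$. By invariance, we may replace $A^\circ$ by $\Theta A^\circ\Theta^*$ with an independent Haar unitary $\Theta$. Given $U'$, we are then applying a fixed linear map $\Phi$, of norm at most $\|f\|_\infty$ on Hilbert--Schmidt space.

Let $\Xi=\Theta|\Xi|$ and $\Xi'$ be independent complex Ginibre matrices with entries of variance $1/N'$. For $N'\ge2$,
\[
\E[\Xi A^\circ\Xi^*\mid\Theta]=c\,\Theta A^\circ\Theta^*,\qquad c=\frac{\E(\Tr|\Xi|)^2-1}{N'^2-1}\ge\frac13.
\]
Moreover $\E\,\Xi'A^\circ\Xi'^*=0$, and $\Xi A^\circ\Xi^*-\Xi'A^\circ\Xi'^*$ has the law of $\Xi A^\circ\Xi'^*+\Xi'A^\circ\Xi^*$. By Jensen's inequality, it suffices to bound $Z=\Phi(\Xi B)$, where $B=A^\circ\Xi'^*$. Given $B$, this is a complex Gaussian matrix whose covariance operator has Hilbert--Schmidt norm at most $\|\Phi\|^2|B|_4^2/\sqrt{N'}$. A partial trace increases this norm by at most $\sqrt{N'}$. Wick's formula, conditionally on $B$, gives
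\[
\E|Z|_4^4=|\E ZZ^*|_2^2+|\E Z^*Z|_2^2\le2\|\Phi\|^4|B|_4^4.
\]
Since $\E|B|_4^4\le C|A|_4^4$, this proves \eqref{eq:apriori}.

Now consider, as functions of $N'$, the three quantities
\[
\E|(\widehat T-z)Y'-W+\zeta^{-1}\widehat T_gW|_2^2,\qquad\E|Y'|_2^2,\qquad\E|Y'|_4^4.
\]
With $p=2,2,4$ respectively, they are at most $\exp(O(L))|W|_p^p$. As $N'\to\infty$ they tend to their values in the model of Step 2, because $PU'_vP\to0$ in probability for $v\ne e$ and $|A-A^\circ|_2\to0$. By Lemma \ref{lem:interp}, the error at $N'=N$ is at most $\rho^{1/2}|W|_p^p$. Together with \eqref{eq:close}, this shows that with probability at least $1/2$ the tuple $U^\circ$ admits a matrix satisfying the analogue of \eqref{eq:three}.

\paragraph{Step 4: concentration.}
By Proposition \ref{prop:known}(i), except with conditional probability $\exp(-C_1rN)$, there is such a tuple $U^\circ$ with $|U_h-U_h^\circ|_2\le C\sqrt r$ for all $h$. Here $C_1$ is arbitrary. Then $|U_h-U_h^\circ|_4\le Cr^{1/4}$, and H\"older's inequality gives a matrix $Y$ with
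\[
|(T-z)Y-W+\zeta^{-1}T_gW|_2+\eta|Y|_2\le C|W|_*.
\]
If $|\re z-\lambda|\le\eta$, then $|(T-z)x|_2\le C\eta$, and so
\[
|\Tr xW-\zeta^{-1}\Tr(xT_gW)|\le C|W|_*.
\]
Using both $z$ and $\bar z$, and \eqref{eq:zeta}, we bound the two traces separately. Finally, take a union bound over $j$, $g$, an $\eta$-grid of $I$, and a $\frac12$-net of the unit ball of $|\cdot|_*$. The net has at most $5^{2R^2}\le\exp(rN)$ elements. This proves the lemma.

\section{Green function estimates}\label{sec:green}

\subsection{Absence of hidden symmetries}

\begin{lemma}\label{lem:coarse}
There are events $\cG_N$ of high probability with the following property. Any sequence of tuples in $\cG_{N_j}$, $N_j\to\infty$, converges strongly to $u$. In the tracial ultraproduct $\cM\supset L\F$ of the matrix algebras, the representation $a\mapsto u_vau_w^*$ of $\F\times\F$ on $L^2(\cM)\ominus L^2(L\F)$ is weakly contained in the regular representation.
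\end{lemma}

\begin{proof}
Let $K\in\C[\F\times\F]$ be self-adjoint, with reduced norm $\|K\|_{\rm r}$, and let $K(U)$ be its action on $M_N(\C)$. Fix $\delta>0$. Call $U$ \emph{$j$-bad} if some contraction $a$ satisfies
\[
\max_{|w|\le j}|\ip{U_w}a|\le1/j,\qquad\ip a{K(U)a}>\|K\|_{\rm r}\|a\|_2^2+\delta.
\]
By Proposition \ref{prop:known}(ii) and a diagonal argument over countably many $K$ and $\delta$, it suffices to find $j$ such that $\P(U\text{ is $j$-bad})\to0$. Suppose that there is no such $j$.

The functions $\E\,\tau(U_v)\tau(U_w)$ are even in $N$ \cite{MP}. Apply Lemma \ref{lem:interp} to each term of the Chebyshev expansion of a smooth function $f$ vanishing on $(-\infty,\|K\|_{\rm r}]$. This gives $n\E\tr f(K(U))=O(1)$. Each ordered eigenvalue of $K(U)$ concentrates around its mean, by Proposition \ref{prop:known}(i). Hence, for some fixed $J$, with high probability at most $J$ eigenvalues exceed $\|K\|_{\rm r}+\delta/4$. Let $b_1,\dots,b_J$ be normalized top eigenvectors of $K(U)$.

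Let $\widetilde U$ be an independent copy of $U$, and write $\widetilde U_iU_i^*=\exp(\ii H_i)$ with $\|H_i\|\le\pi$. Each tuple $U(s)=(\exp(\ii sH_i)U_i)_i$, $s\in[0,1]$, is Haar distributed. Our assumption lets us choose deterministic pairs $(U,\widetilde U)$ in dimensions $N_j\to\infty$ such that:
\begin{enumerate}
\item[(a)] $\widetilde U$ is $j$-bad;
\item[(b)] for each rational $s$, each of the top $J+1$ eigenvalues of $K(U(s))$ differs from its mean by $o(1)$;
\item[(c)] $\widetilde U$ tends to a free Haar tuple that is free from $U$ and all the truncations $b_i1_{|b_i|\le\Lambda}$, $\Lambda\in\mathbb N$.
\end{enumerate}
Pass to the ultraproduct. Let $\mathcal N_0$ be generated by $u$ and these truncations, and let $\mathcal N=\mathcal N_0*W^*(\tilde u)$. The law of $\tilde u_iu_i^*$ has no atom, so $u(s)\in\mathcal N$. By (b), there is a threshold in $(\|K\|_{\rm r}+\delta/4,\|K\|_{\rm r}+\delta/2)$ that lies in a common spectral gap of all the $K(u(s))$. The spectral projections $\Pi_s$ above it are norm continuous in $s$ and preserve $L^2(\mathcal N)$.

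The projection $\Pi_0$ vanishes on $L^2(\mathcal N)^\perp$, since $b_i$ is within $1/\Lambda$ of its truncation in $\|\cdot\|_1$. By continuity, so does $\Pi_1$. In a free product, $L^2(\mathcal N)\ominus L^2(W^*(\tilde u))$ is a multiple of the regular representation of $\F\times\F$, so $\Pi_1$ vanishes there too. Thus $\ip a{K(\tilde u)a}\le(\|K\|_{\rm r}+\delta/2)\|a\|_2^2$ for all $a\perp W^*(\tilde u)$. This contradicts (a).
\end{proof}

Applying Proposition \ref{prop:known}(iii) twice, we obtain for $a\in\cM$ orthogonal to $L\F$ that
\begin{equation}\label{eq:RD}
\sum_{|v|=\ell,\,|w|=\ell'}|\tau(a^*u_vau_w)|^2\le(\ell+1)^2(\ell'+1)^2\|a\|_2^4.
\end{equation}

\subsection{One and two Green functions}
Fix $\lambda\in I$. In this section and the next, $\eps$ is a small parameter, and $o(1)$ refers to the limit \emph{$N\to\infty$ followed by $\eps\to0$}. Let $G=(T-z)^{-1}$, where $(z-\lambda)/\eps$ lies in a fixed compact subset of the upper half-plane, and write $\im z=\eps\eta$. From now on $m$ and $\zeta$ are evaluated at $\lambda+\ii0$ unless an argument is shown. Estimates are uniform in $z$ and $U\in\cG_N$.

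Let $L_N\to\infty$ slowly, and for a function $c$ on $\F$ define
\[
[c](a\otimes b)=\sum_{|w|\le L_N}c(w)\tau(U_wa)\tau(bU_w^*),\qquad\kappa=[\varphi_\lambda].
\]
Strong convergence, Bessel's inequality and Proposition \ref{prop:known}(iii) give
\begin{equation}\label{eq:bessel}
|[c](a\otimes b)|\le2\|c\|_\infty\|a\|_2\|b\|_2,\qquad|[c](a\otimes b)|\le C\|a\|_1\|b\|_1\quad\text{if }|c(w)|\le Cq^{-|w|/2}.
\end{equation}

Let $(e_\alpha)$ be an orthonormal basis of the Hermitian matrices, repeated for each $i\le k$. Let $\partial_\alpha$ be the derivative along $U_i\mapsto\exp(\ii te_\alpha)U_i$. With $\ad_\alpha=\ii[e_\alpha,\cdot\,]$, define
\[
V_\alpha=\partial_\alpha T=\ad_\alpha T_i-T_i^{-1}\ad_\alpha,\qquad\Sigma[A]=\frac1n\sum_\alpha V_\alpha AV_\alpha,\qquad\cS(Y,Y')=\sum_\alpha|V_\alpha Y\rangle\langle V_\alpha Y'|.
\]
The $V_\alpha$ are self-adjoint, and $\|\Sigma[A]\|\le C\|A\|$. By completeness of the basis, $\cS(Y,Y')$ is a sum of $O(1)$ product operators, each formed from one $Y$, one $Y'^*$ and unitaries. Moreover
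\begin{equation}\label{eq:ident}
\tr(A\,\cS(Y,Y'))=\ip{Y'}{\Sigma[A]Y},\qquad\frac1n\sum_\alpha\partial_\alpha V_\alpha=-2(T-d|1\rangle\langle1|).
\end{equation}
Using $dm\zeta=1+\lambda m$, put
\[
\omega=\lambda+2dm-2\lambda m\zeta,\qquad\Gamma=\im\omega=2\mu(d^2-\lambda^2)/d>0.
\]
Call a matrix $Y$ \emph{resonant} if $\|Y\|_2=O(1)$ and $\|(T-\lambda)Y\|_2=o(1)$.

\begin{lemma}\label{lem:green}
(i) For $A=a\otimes b$, up to errors $o(1)\|a\|_2\|b\|_2$,
\[
\tr(GA)=[m\zeta^{|\cdot|}](A),\qquad\eps\tr(GG^*A)=\mu\kappa(A)/\eta,\qquad\eps\tr(G^2A)=0.
\]
(ii) We have $\|\Sigma[G]\|\le C+o(1)$. If $Y$ is resonant, then $\tau(Y)=o(1)$ and $\|\Sigma[G]Y-(\omega-\lambda)Y\|_2=o(1)$.

(iii) For product operators $A,A'$ of bounded norm,
\[
\eps\tr(A'GAG^*)=\mu\kappa(A)\kappa(A')/\eta+o(1),\qquad\eps\tr(A'GAG)=o(1).
\]
\end{lemma}

\begin{proof}
We use the following criterion. If $\xi$ is a vector in a unitary representation $\pi$ of $\F$, then
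\begin{equation}\label{eq:crit}
q^{-\ell/2}\sum_{|v|=\ell}\ip\xi{\pi(v)\xi}\to0\quad\Longrightarrow\quad\xi\perp\ker\Big(\sum_g\pi(g)-\lambda\Big).
\end{equation}
Indeed, if $c_\ell$ is the sequence on the left, the spectral measure of $\xi$ has Stieltjes transform $m(z)\sum_\ell(\sqrt q\,\zeta(z))^\ell c_\ell$. This holds for large $z$, and hence on the upper half-plane. By \eqref{eq:zeta} it is $o(1/\im z)$ as $z$ tends vertically to $\lambda$.

(i) For fixed $\eps$, the difference $G-\sum_{|w|\le L_N}m(z)\zeta(z)^{|w|}T_w$ tends to zero in $L^2(\tr)$, by \eqref{eq:tree}. As $\eps\to0$ the coefficients converge uniformly in $w$, and their $z$-derivatives stay bounded. Now use \eqref{eq:bessel}, $\eps\eta GG^*=\im G$ and $G^2=\partial_zG$.

(ii) For a fixed generator, the identity $n^{-1}\sum_\alpha e_\alpha Ye_\alpha=\tau(Y)$ gives
\[
\frac1n\sum_\alpha\ad_\alpha T_w\ad_\alpha Y=-\tau(U_w)YU_w^*-\tau(U_w^*)U_wY+\tau(U_wY)U_w^*+\tau(U_w^*Y)U_w.
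\]
Approximating $G$ in norm by polynomials in $T$, we obtain
\[
\Sigma[G]=2dm-2m\zeta T+\mathcal E+o(1).
\]
Here $\mathcal E$ is a sum of $O(1)$ operators $\sum_{|w|\le L_N}c(w)|U_w\rangle\langle U_w|$ with $|c(w)|\le Cq^{-|w|/2}$, possibly multiplied by factors $T_i^{\pm1}$. It is bounded, and long words contribute little to its norm. It remains to show that $\ip{U_w}Y=o(1)$ for fixed $w$. For this it suffices that the spectral measure of $u_w$ under conjugation has no atom at $\lambda$. If $w=e$, the measure is $\delta_d$. Otherwise the centralizer of $w$ is cyclic and meets each sphere in at most two points, so \eqref{eq:crit} applies.

(iii) Let $B=A-\kappa(A)$ and $G^\sharp\in\{G,G^*\}$. By (i), it suffices to show that $\eps\tr(A'GBG^\sharp)=o(1)$. Put $h_\theta=\theta^2((T-\lambda)^2+\theta^2)^{-1}$. Since $\|G(1-h_\theta)\|\le C_\theta$, the Cauchy--Schwarz inequality gives, for fixed $\theta$,
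\begin{equation}\label{eq:CS}
\eps|\tr(A'GBG^\sharp)|\le C\big(\eps\tr(GG^*B^*h_\theta^2B)\big)^{1/2}+o(1).
\end{equation}
If the claim fails, choose counterexamples with $\eps_j\to0$ and $N_j\to\infty$ sufficiently fast. Along an ultrafilter, the functionals $\eps\eta\mu^{-1}\tr(GG^*\,\cdot\,)$ tend to a state on the $C^*$-algebra generated by bounded sequences of product operators. By (i), this state is
\[
a\otimes b\mapsto\sum_w\varphi_\lambda(w)\tau(u_wa)\tau(bu_w^*)\qquad(a,b\in\cM).
\]
Let $\psi$ be its GNS vector. Then $T\psi=\lambda\psi$ and $B\psi\perp\psi$, and the right side of \eqref{eq:CS} tends to $O(\|h_\theta B\psi\|)$. Letting $\theta\to0$ gives a contradiction, provided that $\ker(T-\lambda)=\C\psi$ in this representation.

By \eqref{eq:bessel}, $\|(a\otimes b)\psi\|\le C\|a\|_2\|b\|_2$. So $\psi$ and the following three families span a dense subspace, and it suffices to verify \eqref{eq:crit} for each. For $\xi=(a\otimes b)\psi$ we have
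\[
\ip\xi{T_v\xi}=\sum_w\varphi_\lambda(w)\,\tau(u_wa^*u_va)\,\tau(bu_v^*b^*u_w^*).
\]

\emph{Case 1: $a$ or $b$ is orthogonal to $L\F$.} On $|v|=\ell$, $|w|=\ell'$, one trace obeys \eqref{eq:RD}. The squares of the other sum to $O(q^{\min(\ell,\ell')})$, by Bessel's inequality in either variable. The expression in \eqref{eq:crit} is thus at most $C\sum_{\ell'}(\ell+1)(\ell'+1)q^{-\max(\ell,\ell')/2}$, which tends to zero.

\emph{Case 2: $a=u_x$ and $b=u_y$ with $xy\ne e$.} The coefficient vanishes unless $v$ commutes with $xy$, which leaves at most two terms on each sphere.

\emph{Case 3: $\xi=T_x\psi-\varphi_\lambda(x)\psi$.} Let $v$ be uniform on the sphere of radius $\ell>2|x|$, and write $\varphi_\lambda(\ell)$ for the value of $\varphi_\lambda$ there. The mean value property gives
\[
\E\varphi_\lambda(vx)=\E\varphi_\lambda(x^{-1}v)=\varphi_\lambda(x)\varphi_\lambda(\ell).
\]
The laws of $\delta_1=|x^{-1}v|-\ell$ and $\delta_2=|vx|-\ell$ do not depend on $\ell$. As $\zeta$ is not real, it follows that $\E\zeta^{\delta_i}=\varphi_\lambda(x)$. The two variables depend on the first and the last $|x|$ letters of $v$, so they are asymptotically independent. Since $|x^{-1}vx|=\ell+\delta_1+\delta_2$, we get $\E\varphi_\lambda(x^{-1}vx)=\varphi_\lambda(x)^2\varphi_\lambda(\ell)+o(q^{-\ell/2})$ as $\ell\to\infty$. Hence $\E\ip\xi{T_v\xi}=o(q^{-\ell/2})$, as needed.
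\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the following statement, in which $N$ may run along a subsequence.

\begin{proposition}\label{prop:main}
Fix $\lambda\in I$. Let $\mathcal O_N$ be events with $\P(\cG_N^c)/\P(\mathcal O_N)\to0$ and $n^{-1}\log\P(\mathcal O_N)\to0$. On $\mathcal O_N$, let $X=X(U)$ be Hermitian with $\|X\|_2=1$, and assume that
\[
\sup_{\mathcal O_N}\|(T-\lambda)X\|_2\to0,\qquad\lim_{\Lambda\to\infty}\limsup_N\sup_{\mathcal O_N}\|X-X^{[\Lambda]}\|_2=0.
\]
Then, conditionally on $\mathcal O_N$, the left side of \eqref{eq:main} tends to zero in probability.
\end{proposition}

Suppose that Theorem \ref{thm:main} fails with probability bounded below along a subsequence. Divide $I$ into a slowly growing number of short intervals. Passing to a further subsequence, we find events $\mathcal O_N$ as above on which there is a counterexample whose eigenvalue tends to a fixed $\lambda$. We select it measurably. Theorem \ref{thm:deloc} supplies the last hypothesis, because $\sum_{r\le\rho N}r^{-1}\cL(r)^{-4}\to0$ as $\rho\to0$, uniformly in $N$. This contradicts the proposition.

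We turn to its proof. Let $U(0)$ be Haar distributed conditionally on $\mathcal O_N$, and let $X=X(U(0))$. Let $U(t)$ be Brownian motion with generator $\frac\eps{2n}\sum_\alpha\partial_\alpha^2$, and write $G_t$ for the corresponding Green function. Haar measure is stationary, so $U(t)\in\cG_N$ with high probability for each $t$. For fixed $\eps$, the integrands below have bounded moments, so the complementary event is negligible.

Fix $K>0$. Let $Z$ be an independent GUE matrix with $\E\|Z\|_2^2=1$, and set
\[
y=\sqrt{\eps K}\,X+Z.
\]
For fixed $t\in(0,1]$, define
\[
\nu=\Gamma t,\qquad\eta=\sqrt{\nu^2+K\nu/\mu},\qquad z=\lambda-\eps t\re\omega+\ii\eps\eta,
\]
and
\begin{equation}\label{eq:par}
\beta^2=\frac K{(\eta+\nu)^2}=\frac{\mu(\eta-\nu)}{\nu(\eta+\nu)},\qquad\sigma^2=\frac\mu{\eta+\nu}.
\end{equation}
Write $Y=\sqrt\eps\,G_t(z)y=Y_1+\ii Y_2$, with $Y_1,Y_2$ Hermitian. Non-Hermitian matrices are clipped by clipping their Hermitian parts. We denote by $\delta_\Lambda$ any error that vanishes as $N\to\infty$, $\eps\to0$ and $\Lambda\to\infty$, in this order.

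\subsection{Decay of the eigenmatrix}
Let $\Psi_i=(\mu^{-1}\im G_0(\lambda+\ii\eps))^{1/2}Z_i$, where $Z_1,Z_2$ are further independent GUE matrices. By asymptotic freeness, the $\Psi_i$ are resonant and asymptotically standard semicircular. A \emph{test function} is a linear combination of normalized traces of products of words in $U(0)$ and factors $\chi(Y_i)$, with $\chi\in C_c^\infty(\mathbb R)$. Such a function is Lipschitz for $\|\cdot\|_2$. By Fourier inversion and Duhamel's formula, its Hessian is an integral of contractive product operators against a measure of bounded mass.

\begin{lemma}\label{lem:decay}
We have $\E\|Y-Y^{[\Lambda]}\|_2^2=\delta_\Lambda$ and $\E\ip X{Y_2}=\beta+o(1)$. For every test function $Q$,
\[
\E Q(Y)=\E Q\big(\ii\beta X+\sigma(\Psi_1+\ii\Psi_2)\big)+o(1).
\]
In particular, up to $o(1)$,
\begin{equation}\label{eq:second}
\E\|Y_1\|_2^2=\sigma^2,\qquad\E\|Y_2\|_2^2=\beta^2+\sigma^2,\qquad\E\ip{Y_1}{Y_2}=0.
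\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the characteristic.}
For $0\le s\le t$, put $z_s=z+\eps(t-s)\omega$, $\eta_s=\eta+\Gamma(t-s)$, $G=G_s(z_s)$ and $v_s=\eps GX$. Then $v_s$ is resonant, and
\[
Y=\sqrt K\,v_t+\sqrt\eps\,G_t(z)Z,\qquad v_0=\frac{\ii X}{\eta+\nu}+o(1).
\]
It\^o's formula and \eqref{eq:ident} give, with standard Brownian motions $b_\alpha$,
\[
\dd v=-\sqrt{\eps/n}\sum_\alpha GV_\alpha v\,\dd b_\alpha+\eps G\big(T-d|1\rangle\langle1|+\Sigma[G]-\omega\big)v\,\dd s.
\]
The drift is $o(1)$ in $\|\cdot\|_2$, by Lemma \ref{lem:green}(ii). Since $\|\cS(v,v)\|\le C\|v\|^2\le CN$, the quadratic variation of $\ip X{v_s}$ is $O(1/(\eps N))$. Thus $\ip X{v_s}=\ii/(\eta+\nu)+o(1)$ in mean square, which gives the claim on $\ip X{Y_2}$. By the Ward identity,
\begin{equation}\label{eq:norm}
\|v_s\|_2^2=\frac{\im\ip X{v_s}}{\eta_s}=\theta_s+o(1),\qquad\theta_s=\frac1{(\eta+\nu)\eta_s},\qquad\dot\theta_s=\frac{\Gamma\theta_s}{\eta_s}.
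\end{equation}

\emph{Step 2: uniform integrability.}
Let $\mathfrak t_s(\Lambda)=\E\|v_s-v_s^{[\Lambda]}\|_2^2$. For Hermitian $H$, the Hessian of $\tau((|H|-\Lambda)_+^2)$ lies between $0$ and $2(p\otimes1+1\otimes p)$, where $p=1_{|H|>\Lambda}$. With $v'=v-v^{[\Lambda]}$, we have $\cS(v,v)\le C\Lambda^2+2\cS(v',v')$. Lemma \ref{lem:green}(i) and \eqref{eq:bessel} give
\[
\eps\tr\big(GG^*(p\otimes1+1\otimes p)\big)\le C\tau(p)+o(1).
\]
For any operator $A$ and matrices $a,b$, the Cauchy--Schwarz inequality, \eqref{eq:ident} and the bound on $\Sigma[G]$ give
\begin{equation}\label{eq:cont}
\eps|\tr(AG\cS(a,b)G^\sharp)|\le C\|A\|\|a\|_2\|b\|_2.
\end{equation}
It\^o's formula, after mollification, therefore yields $\dot{\mathfrak t}_s(\Lambda)\le C\mathfrak t_s(\Lambda/2)+o(1)$. Iterating $j$ times,
\[
\mathfrak t_s(2^j\Lambda)\le C\mathfrak t_0(\Lambda)+C^{j+1}/j!+o(1).
\]
Hence $\sup_s\mathfrak t_s(\Lambda)=\delta_\Lambda$. The Hermitian parts of $\sqrt\eps G_tZ$ are asymptotically semicircular with bounded variance, so the first claim follows.

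\emph{Step 3: comparison.}
By \eqref{eq:cont} and Step 2, we may clip $v$ inside $\cS$ at the cost of $\delta_\Lambda$, and then apply Lemma \ref{lem:green}(iii). Parts (i) and (ii) of that lemma and \eqref{eq:ident} show that $\mu\kappa(\cS(v^{[\Lambda]},v^{[\Lambda]}))=\Gamma\|v\|_2^2+\delta_\Lambda$ in mean. Letting $\Lambda\to\infty$ and using \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:cov}
\eps\tr(AG\cS(v,v)G^*)=\dot\theta_s\kappa(A)+o(1),\qquad\eps\tr(AG\cS(v,v^*)G)=o(1).
\end{equation}
These hold in mean, with the supremum over contractive product operators $A$ inside the expectation. We may evaluate $\kappa$ at time zero, by \eqref{eq:bessel} and $\E\|U_i(s)-U_i(0)\|_2^2=O(\eps)$.

The left sides of \eqref{eq:cov} are the covariance and pseudo-covariance rates of $v$, paired with $A$. For $\Psi=\Psi_1+\ii\Psi_2$, the corresponding quantities are $2\kappa(A)+o(1)$ and $0$. Put $2c_s^2=K(\theta_t-\theta_s)+\mu/\eta$. It\^o's formula and Gaussian integration by parts now give
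\[
\frac{\dd}{\dd s}\E Q(\sqrt K\,v_s+c_s\Psi)=o(1).
\]
At $s=t$, Gaussian interpolation conditionally on the path, with Lemma \ref{lem:green}(i), replaces $c_t\Psi$ by $\sqrt\eps G_t(z)Z$. At $s=0$ we have $c_0=\sigma$ and $\sqrt Kv_0=\ii\beta X+o(1)$.
\end{proof}

\subsection{The Fisher information}
Let $p_t$ be the Haar density of $U(t)$ given $y$, and let $J_t=n^{-2}\,\E\sum_\alpha|\partial_\alpha\log p_t|^2$.

\begin{lemma}\label{lem:fisher}
For fixed $t\in(0,1]$, we have
\[
J_t\ge\frac{\Gamma\mu(\eta-\nu)^2}{\eta\nu}-o(1)=2\mu\frac{\dd}{\dd t}(\eta-\nu)-o(1).
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\Lambda\chi_1(x/\Lambda)$, where $\chi_1\in C_c^\infty$ equals $x$ on $[-1,1]$ and $|\chi_1(x)|\le|x|$. Regard $Y$ as a function of $U(t)$ and $y$, and define
\[
\xi_\alpha=\ip{\chi(Y_1)}{V_\alpha\chi(Y_2)}.
\]
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ibp}
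\Big(\frac1n\E\sum_\alpha\partial_\alpha\xi_\alpha\Big)^2\le J_t\ \E\sum_\alpha\xi_\alpha^2.
\end{equation}

We start with the right side. We have
\[
\sum_\alpha\xi_\alpha^2=\sum_{i=1}^k\big\|[T_i\chi(Y_2),\chi(Y_1)]+[T_i\chi(Y_1),\chi(Y_2)]\big\|_2^2,
\]
which is a test function up to $o(1)$. By Lemma \ref{lem:decay}, we may replace $Y_1$ by $\sigma\Psi_1$ and $Y_2$ by the resonant matrix $Y'=\beta X+\sigma\Psi_2$. For $\Lambda>2\sigma$ we may also remove $\chi$ from $\sigma\Psi_1$. Averaging over $Z_1$, and using \eqref{eq:ident} and Lemma \ref{lem:green}(ii), we get
\begin{equation}\label{eq:energy}
\E\sum_\alpha\xi_\alpha^2=\frac{\sigma^2}\mu\E\im\ip{\chi(Y')}{\Sigma[G_0(\lambda+\ii\eps)]\chi(Y')}+o(1)=\frac\Gamma\mu\sigma^2(\beta^2+\sigma^2)+\delta_\Lambda.
\end{equation}

For the left side, let $G=G_t(z)$, and let $\mathrm D\chi$ be the derivative of the matrix function $\chi$. Since $\partial_\alpha Y=-GV_\alpha Y$,
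\begin{align*}
\frac1n\sum_\alpha\partial_\alpha\xi_\alpha={}&-2\ip{\chi(Y_1)}{(T-d|1\rangle\langle1|)\chi(Y_2)}\\
&-\re\tr\big(G\cS(Y,\chi(Y_2))\mathrm D\chi(Y_1)\big)-\im\tr\big(G\cS(Y,\chi(Y_1))\mathrm D\chi(Y_2)\big).
\end{align*}
We claim that each $\mathrm D\chi$ can be replaced by the identity, at the cost of $\delta_\Lambda$ in mean. Indeed, $\mathrm D\chi(Y_i)$ is an integral of operators $\exp(\ii aY_i/\Lambda)\otimes\exp(\ii bY_i/\Lambda)$ against a fixed finite complex measure of total integral one. Apply Lemma \ref{lem:green}(i) at fixed $\Lambda$, and then the second bound in \eqref{eq:bessel}. The error is controlled by terms $C\|Y\|_2\|HO(\exp(\ii aY_i/\Lambda)-1)\|_2$, where $O$ is unitary and $H$ is one of $Y$, $Y^*$, $\chi(Y_1)$, $\chi(Y_2)$ and $\|Y\|_2\cdot1$. These are $\delta_\Lambda$ in mean, by the uniform integrability in Lemma \ref{lem:decay}.

Since $\Sigma[G]$ is bounded, \eqref{eq:ident} now lets us remove the remaining truncations. The matrix $Y$ is resonant, so Lemma \ref{lem:green}(ii) and \eqref{eq:second} give
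\begin{equation}\label{eq:div}
\frac1n\E\sum_\alpha\partial_\alpha\xi_\alpha=\Gamma\,\E\big(\|Y_2\|_2^2-\|Y_1\|_2^2\big)+\delta_\Lambda=\Gamma\beta^2+\delta_\Lambda.
\end{equation}
Insert \eqref{eq:energy} and \eqref{eq:div} into \eqref{eq:ibp}, let $\Lambda\to\infty$, and use \eqref{eq:par}. This proves the inequality. The identity follows from $\dot\nu=\Gamma$ and $\dot\eta=\Gamma(\eta^2+\nu^2)/(2\eta\nu)$.
\end{proof}

\subsection{Conclusion}
Let $nD_t$ be the relative entropy of $(U(t),y)$ with respect to the product of Haar measure and the GUE law. Then $D_0=\eps K/2-n^{-1}\log\P(\mathcal O_N)$, and de Bruijn's identity reads $\dot D_t=-\eps J_t/2$. From now on all parameters are evaluated at $t=1$. Lemma \ref{lem:fisher} and Fatou's lemma yield
\begin{equation}\label{eq:entropy}
D_1\le\eps\big(K/2-\mu(\eta-\nu)+o(1)\big).
\end{equation}

Let $\mathbb Q$ be the law under which $U(1)$ is Haar distributed and $y=\mathcal C^{1/2}Z'$, where $Z'$ is an independent GUE matrix and, with $T$ taken at time one,
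\[
\mathcal C=\frac{(T-\re z)^2+\eps^2\eta^2}{(T-\re z)^2+\eps^2\nu^2}.
\]
Its log-density with respect to the product measure, divided by $n$, is
\[
\frac\eps2(\eta^2-\nu^2)\|Y\|_2^2-\frac12\tr\log\mathcal C.
\]
We compute the expectation of this under the actual law. By \eqref{eq:second}, $\E\|Y\|_2^2=\mu/\nu+o(1)$, so the first term contributes $\eps(K/2+o(1))$. The Kesten--McKay law and the identity $\int_{\mathbb R}\log\frac{x^2+\eta^2}{x^2+\nu^2}\,\dd x=2\pi(\eta-\nu)$ show that the second contributes $-\eps(\mu(\eta-\nu)+o(1))$. The sum is the right side of \eqref{eq:entropy}. Hence the relative entropy of $(U(1),y)$ with respect to $\mathbb Q$ is $o(1)\eps n$.

Apply Proposition \ref{prop:known}(iv) conditionally on $U(1)$. We obtain a GUE matrix $Z'$, independent of $U(1)$, with $\E\|\mathcal C^{-1/2}y-Z'\|_2^2=o(1)\eps$. Define $f$ by
\[
f(T)=\beta^{-1}\sqrt\eps\,\im G_1(z)\,\mathcal C^{1/2}.
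\]
Then $\|f\|_\infty\le C_K\eps^{-1/2}$, so $\E\|Y_2/\beta-f(T)Z'\|_2^2=o(1)$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:coupling}
\E\|X-f(T)Z'\|_2^2=\frac{\sigma^2}{\beta^2}+o(1)=\frac\nu{\eta-\nu}+o(1),
\end{equation}
and $\nu/(\eta-\nu)\to0$ as $K\to\infty$.

It remains to identify the law of $f(T)Z'$. Approximate $f$ by polynomials and use asymptotic freeness. As $N\to\infty$, the pair $(U(1),f(T)Z')$ tends to $(u,f(\cT)\mathsf s)$, where $\mathsf s$ is semicircular and free from $u$. The elements $u_w\mathsf su_w^*$ form a free semicircular family, whose algebra is orthogonal to $u_v$ for $v\ne e$. Thus $f(\cT)\mathsf s$ satisfies Definition \ref{def:wave} with $\varphi_\lambda$ replaced by $\int f(x)^2\varphi_x\varrho(x)\,\dd x$. Direct integration shows that
\[
f(x)^2\varrho(x)\,\dd x\to(1+\sigma^2/\beta^2)\,\delta_\lambda\qquad\text{as }\eps\to0.
\]
Finally, clipping is $1$-Lipschitz for $\|\cdot\|_2$, $\|\psi_\lambda\|=2$, and $\E\|U_i(1)-U_i(0)\|_2^2=O(\eps)$. Letting $N\to\infty$, $\eps\to0$ and $K\to\infty$ in \eqref{eq:coupling} proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.

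\section{Proofs of Corollary \ref{cor:page} and Theorem \ref{thm:almost}}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:page}]
Theorem \ref{thm:main}, applied to powers of $X$, gives convergence in the $2$-Wasserstein distance. The entropy equals $\log N-\tau(X^2\log X^2)$. By Theorem \ref{thm:deloc}, the largest $\rho N$ singular values contribute $O(\rho+\sum_{r\le\rho N}r^{-1}\cL(r)^{-3})$ to this trace. This tends to zero with $\rho$, uniformly in $N$. The trace therefore converges to the semicircle integral of $x^2\log x^2$, which is $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Suppose that the claim fails, and choose $\mathcal O_N$, $X$ and $\lambda$ as in the deduction of Theorem \ref{thm:main}. Probability measures with second moment at most one form a weakly compact set. We may therefore also arrange that the eigenvalue distribution of $X$ converges, uniformly on $\mathcal O_N$, to a fixed measure. Denote its second moment by $\sigma_0^2$.

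Let $X'=X1_{|X|\le\Lambda_N}$, with $\Lambda_N\to\infty$ so slowly that $\|X'\|_2\to\sigma_0$. Then $X'^2$ is uniformly integrable, and $X-X'$ has rank $o(N)$. The case $\sigma_0=0$ is immediate. Otherwise, $(T-\lambda)X'$ is uniformly square integrable and within vanishing distance of a matrix of rank $o(N)$, so it tends to zero. Proposition \ref{prop:main} applies to $X'/\|X'\|_2$. Hence $(U,X^{[2]})$ tends to $(u,\sigma_0\psi_\lambda)$ and $\|X^{[2]}\|_2\to\sigma_0$, a contradiction.
\end{proof}

\end{document}
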